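# A Bracketing Relationship for Long-Run Multipliers in Dynamic Panels of Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applied work on dynamic panels often treats the fixed-effects (FE) and pooled least squares (OLS) estimates as lower and upper bounds on persistence. For short panels, the justification comes from the scalar autoregression with one lag. We prove the bracketing relationship for stationary vector autoregressions of every dimension and lag order, and for every panel length $T\ge2$. FE strictly understates the long-run variance of every linear combination of the variables, and FE and OLS bracket the determinant of the long-run multiplier. In the scalar case they bracket the sum of the autoregressive coefficients. We also bound the size of the FE bias in this sum: it lies between $1/4$ and $8$ times its large-$T$ approximation, uniformly over lag orders, panel lengths and stable roots. A necessary and sufficient trigonometric condition identifies the differencing estimators that always understate persistence. Finally, for every $T$, the FE bound can fail with two lags if the initial conditions are nonstationary or if an exogenous covariate is serially correlated.

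## 1 Introduction

The long-run effect of a policy in a dynamic panel depends on the persistence of the outcome. Neither of the two simplest estimators recovers that persistence in a short panel. Pooled OLS attributes permanent differences between units to dynamics. The FE estimator removes those differences, but correlates the regressors with the error in doing so.

In the first-order autoregression, the two biases have opposite signs (Nickell, 1981; Sevestre and Trognon, 1985). This fact underlies a standard diagnostic, under which a credible estimate should fall between FE and OLS (Bond, 2002; Roodman, 2009). Empirical models, however, often have several lags (e.g., Acemoglu et al., 2019) or several variables (Holtz-Eakin et al., 1988). The FE bias is then an inverse covariance matrix times a vector, and the entries of either can have both signs. To our knowledge, whether FE always understates persistence in these models when $T$ is fixed has remained unresolved.

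This paper shows that it does under stationarity. For a scalar autoregression of any order, let $s$ be the sum of the coefficients. The probability limits of the first-difference (FD), FE and OLS estimators of $s$ satisfy
$$s^{\rm FD}\le s^{\rm FE}<s\le s^{\rm OLS}<1\qquad\text{for every }T\ge2 .$$
For a vector autoregression, the FE inequality holds in the positive definite order for the implied long-run variance matrix.

Three further results give the size and scope of the bracket. First, the bias $s-s^{\rm FE}$ is within absolute constant factors of an explicit expression, even when there are more lags than periods or the roots approach the unit circle. Second, we characterize all the differencing schemes that understate persistence. They include FE in unbalanced panels and exclude long differences. Third, two departures from the model that are harmless with one lag can reverse the sign with two.

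The closest literature derives bias formulae and corrections. Fixed-$T$ expressions are available with covariates (Bun and Carree, 2005), with trends and cross-sectional dependence (Phillips and Sul, 2007), for first-order systems (Juodis, 2013), and for the profile score of a higher-order autoregression (Dhaene and Jochmans, 2016b). Large-$T$ approximations cover vector and higher-order models (Hahn and Kuersteiner, 2002; Lee, 2012; Dhaene and Jochmans, 2016a; Lee et al., 2018). Such an approximation gives the sign only once $T$ is large relative to the unknown dynamics. Our inequalities hold at every $T$.

## 2 Dynamic Panels with Individual Effects

### 2.1 The Model

For independent and identically distributed units $i=1,\dots,n$, we observe $y_{it}\in\mathbb R^d$ at dates $t=1-p,\dots,T$, where
$$y_{it}=\alpha_i+A_1y_{i,t-1}+\dots+A_py_{i,t-p}+\varepsilon_{it}.$$
Write $A(z)=I-\sum_jA_jz^j$, and let $L$ be the lag operator. A matrix polynomial is *stable* if its determinant has no zero in $|z|\le1$.

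**Assumption 2.1 (Stationarity).** *The polynomial $A$ is stable, and $y_{it}=\mu_i+A(L)^{-1}\varepsilon_{it}$ with $\mu_i=A(1)^{-1}\alpha_i$. The errors have mean zero, are serially uncorrelated, and have variance $\Sigma\succ0$. The vector $\mu_i$ has finite variance $\Omega$ and is uncorrelated with all errors.*

No distributional form is imposed. We allow $A_p=0$, so the researcher may include more lags than are needed.

The parameter of interest is the long-run multiplier $\Psi=A(1)^{-1}$, the sum of the impulse responses. The long-run variance of $y_{it}-\mu_i$ is $\Psi\Sigma\Psi'$. When $d=1$, we write $a(z)=1-\sum_j\rho_jz^j$ for $A(z)$ and $\sigma^2$ for $\Sigma$. Then $\Psi=1/(1-s)$ with $s=\sum_j\rho_j$.

### 2.2 The Estimators and Their Probability Limits

All limits are taken as $n\to\infty$ with $T$ fixed, and we drop the index $i$ where possible. Let $C(z)=I-\sum_{j\le p}C_jz^j$ denote a candidate polynomial. Pooled OLS with an intercept converges to the minimizer $A^{\rm OLS}$ of $\operatorname{tr}\operatorname{Var}(C(L)y_t)$.

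By *weights* we mean a nonzero, finitely supported sequence $\pi=(\pi_k)_{k\ge1}$ of nonnegative numbers. Define
$$A^\pi=\arg\min_C\ \sum_{k\ge1}\pi_k\,{\rm E}\,|C(L)(y_t-y_{t-k})|^2. \tag{1}$$
The FE estimator pools differences of all lengths (cf. Griliches and Hausman, 1986), because $T\sum_t|e_t-\bar e|^2=\sum_{t<t'}|e_t-e_{t'}|^2$. Its limit $A^{\rm FE}$ is therefore (1) with
$$\pi_k=(T-k)_+ .$$
Least squares in first differences has $\pi=(1,0,0,\dots)$, and so has the same limit as FE with $T=2$. Superscripts on $\Psi$ and $s$ indicate the values implied by these limits.

Two questions arise. Do the FE and OLS limits always lie on opposite sides of the truth, and how far off is FE? Sections 3 and 4 take this up. Which features of the weights and of the model does the answer depend on? That is the subject of Sections 5 and 6.

## 3 The Main Results: Bracketing and the Size of the Bias

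Let $\Gamma$ be the variance of the stacked vector $(y_{t-j}-\mu)_{j=1}^p$, and let $J=(I_d,\dots,I_d)'$. Put
$$K=J'\Gamma^{-1}J\succ0,\qquad \kappa_2=1,\qquad \kappa_T=\frac{T-2}{(T-1)(T+3)}\quad(T\ge3).$$

**Theorem 3.1 (Bracketing).** *Let Assumption 2.1 hold, with any $d\ge1$, $p\ge1$ and $T\ge2$. Then $A^{\rm FE}$ and $A^{\rm OLS}$ are stable, and*
$$A^{\rm FE}(1)'\,\Sigma^{-1}A^{\rm FE}(1)\ \succeq\ A(1)'\,\Sigma^{-1}A(1)+\kappa_TK, \tag{2}$$
$$\Psi^{\rm OLS}=(I+\Omega K)\Psi. \tag{3}$$
*Consequently,*
$$\Psi^{\rm FE}\,\Sigma\,(\Psi^{\rm FE})'\prec\Psi\Sigma\Psi'
\qquad\text{and}\qquad
0<\det\Psi^{\rm FE}<\det\Psi\le\det\Psi^{\rm OLS}.$$
*The last inequality is strict unless $\Omega=0$. For $d=1$, it follows that $s^{\rm FE}<s\le s^{\rm OLS}<1$.*

Appendix A.2 contains the proof.

In the scalar case, the size of the FE bias is governed by
$$b=p(1-s)+2\sum_{j=1}^pj\rho_j .$$
This number is positive. Indeed, if $a(z)=\prod_{j=1}^p(1-\lambda_jz)$, then $b=(1-s)\sum_j(1+\lambda_j)/(1-\lambda_j)$, and each summand has positive real part. For $p=1$ it is Nickell's factor $1+\rho_1$.

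**Theorem 3.2 (Size of the Bias).** *Let Assumption 2.1 hold with $d=1$. For every $p\ge1$ and $T\ge2$,*
$$\frac{b}{4T}\ \le\ s-s^{\rm FE}\ \le\ \frac{8b}{T}.$$
*Moreover, $s^{\rm FD}=s-b/2\le s^{\rm FE}$, with strict inequality for $T\ge3$. For a fixed process, $T(s-s^{\rm FE})\to b$ as $T\to\infty$.*

Appendix A.3 contains the proof. We do not claim that the constants $1/4$ and $8$ are optimal.

**Implications of Theorems 3.1 and 3.2:** In a stationary autoregression of any order, the FE–OLS diagnostic is valid for the sum of the coefficients. In a system it is valid for $\det\Psi$. For each linear combination of the variables, FE also shortens the vector of long-run responses to orthonormal shocks.

The bracket carries over to the long-run effect of a treatment that is randomized afresh in each period.

**Corollary 3.1 (Long-Run Treatment Effect).** *Let $y_{it}=\mu_i+a(L)^{-1}(\beta x_{it}+\varepsilon_{it})$, where $a$ is stable, $\beta\ne0$, and $\mu_i$ has finite variance. Suppose that $(x_{it},\varepsilon_{it})$ is white noise with a positive diagonal variance matrix and is uncorrelated with $\mu_i$. Regress $y_{it}$ on its $p$ lags and $x_{it}$, and let $\theta=\beta/(1-s)$. For every $T\ge2$,*
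$$0<\theta^{\rm FE}/\theta<1\le\theta^{\rm OLS}/\theta .$$

Appendix A.4 contains the proof.

**Relation of Theorems 3.1 and 3.2 to the Literature:** The signs for $d=p=1$ are classical, and $b/T$ is the leading term of the large-$T$ expansions cited in Section 1. Stability follows from a standard property of Yule–Walker equations (Whittle, 1963), and (3) is a routine calculation. The new results are the matrix inequality (2), the ordering of FD and FE at every lag order, and the uniform bounds on the bias.

The proof of (2) avoids inverting the FE moment matrix. The span of the regressors is closed under a shift of their moving-average coefficients. Applying this shift in the normal equations expresses the gap between the two quadratic forms in (2) as a sum of squares.

## 4 A Numerical Illustration

Take $d=1$, $p=2$ and $(\rho_1,\rho_2)=(1,-1/4)$. Then $s=0.75$, $\Psi=4$ and $b=1.5$. If $\mu$ and $y_t-\mu$ have equal variances, (3) gives $s^{\rm OLS}\approx0.882$ and $\Psi^{\rm OLS}\approx8.44$. Table 1 reports the FE limits, computed from equation (12) in the Appendix.

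| $T$ | $s^{\rm FE}$ | $\Psi^{\rm FE}$ | $s-s^{\rm FE}$ | $b/T$ |
|---|---|---|---|---|
| 2 | 0.000 | 1.00 | 0.750 | 0.750 |
| 3 | 0.150 | 1.18 | 0.600 | 0.500 |
| 5 | 0.362 | 1.57 | 0.388 | 0.300 |
| 10 | 0.565 | 2.30 | 0.185 | 0.150 |

*Table 1: FE limits for the process with coefficients $(1,-1/4)$.*

Individual coefficients need not be bracketed. At $T=2$, the FE coefficients converge to $(1/7,-1/7)$, while OLS overstates both coefficients. Both limits therefore exceed the true value $\rho_2=-1/4$.

## 5 Characterizing the Estimators That Understate Persistence

Every choice of weights in (1) removes the individual effect, but not every choice gives a lower bound.

**Proposition 5.1 (Necessary and Sufficient Condition).** *For any weights $\pi$, the polynomial $A^\pi$ is stable under Assumption 2.1, and the following are equivalent.*

*(a) $\sum_k\pi_k\sin\big((k-\tfrac12)\omega\big)\ge0$ for all $\omega\in[0,\pi]$.*

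*(b) $\Psi^\pi\Sigma(\Psi^\pi)'\prec\Psi\Sigma\Psi'$ for every $d$, every $p$, and every process satisfying Assumption 2.1.*

*(c) $s^\pi\le s$ for every such process with $d=1$ and $p=2$.*

*All nonincreasing weights satisfy (a).*

Appendix A.5 contains the proof. The scalar model with two lags thus decides the question for systems of every size.

The proposition covers unbalanced panels. Suppose that unit $i$ contributes $T_i$ consecutive regression periods, where $T_i$ is bounded, independent of the process, and at least two with positive probability. Then FE has the nonincreasing weights $\pi_k={\rm E}(1-k/T_i)_+$.

Monotone weights are not necessary, since $\pi=(2,0,1)$ also satisfies (a). By contrast, a single difference of length $k\ge2$ violates (a). Every long-difference estimator therefore overstates persistence for some stationary process.

## 6 Sensitivity to Initial Conditions and Covariates

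With one lag, $s-s^{\rm FE}$ is a positive multiple of $\sum_k(T-k)_+\rho_1^{k-1}>0$. Initial conditions and strictly exogenous covariates affect only the multiple. This robustness is lost with a second lag.

**Proposition 6.1 (Failure of the Lower Bound).** *Let $d=1$ and $p=2$. For every $T\ge2$, each of the following classes contains a model with stable $a$ and $s^{\rm FE}>s$.*

*(i) Nonstationary start: $y_{it}=\mu_i+a(L)^{-1}\varepsilon_{it}+\zeta_i\chi_t$, where $\chi$ is deterministic, $a(L)\chi_t=0$ for $t\ge1$, and $\zeta_i$ is independent of the errors.*

*(ii) Serially correlated covariate: the regression of Corollary 3.1, with $x_{it}$ covariance stationary and independent of $\mu_i$ and of the errors.*

Appendix A.6 contains the proof. The regression is correctly specified in both examples. In such settings, a consistent estimator of $s$ can converge to a value below the FE limit, so falling outside the bracket does not by itself discredit an estimate.

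If the outcome and the covariates jointly follow a stationary vector autoregression, Theorem 3.1 still applies to estimates of the whole system.

## 7 Summary

Under stationarity, FE and pooled OLS bracket the long-run multiplier of a scalar autoregression, and its determinant in a system, for every lag order and panel length. The FE bias in the sum of the coefficients is of exact order $b/T$, uniformly over the stationary region. Table 2 collects the results.

| Setting | Conclusion |
|---|---|
| Stationary scalar autoregression | $s^{\rm FD}\le s^{\rm FE}<s\le s^{\rm OLS}$ |
| Stationary vector autoregression | FE understates $\Psi\Sigma\Psi'$, and $\det\Psi$ is bracketed |
| Serially uncorrelated exogenous treatment | The long-run effect is bracketed |
| General differencing weights | Always a lower bound if and only if Proposition 5.1(a) holds |
| Nonstationary start or serially correlated covariate | The FE bound can fail for every $T$ |

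*Table 2: Scope of the bracketing relationship.*

## Appendix A: Mathematical Proofs

### A.1 Notation and Auxiliary Lemmas

We identify an absolutely summable sequence $H=(H_l)_{l\in\mathbb Z}$ in $\mathbb R^d$ with $H(z)=\sum_lH_lz^l$. The symbol $\int$ denotes the average over $|z|=1$. Given weights $\pi$, define
$$w(z)=\sum_k\pi_k|1-z^k|^2,\qquad m(z)=\sum_k(\pi_k-\pi_{k+1})|1-z^k|^2 .$$
These are Laurent polynomials, since $|1-z^k|^2=2-z^k-z^{-k}$ on the circle. They satisfy
$$w-m=\sum_k\pi_{k+1}|1-z^k|^2\ge0,\qquad m(e^{i\omega})=4\sin(\omega/2)\sum_k\pi_k\sin\big((k-\tfrac12)\omega\big). \tag{4}$$
Because $w>0$ outside a finite set,
$$[F,H]=\sum_lF_l'(wH)_l=\int wF^*H$$
is an inner product. For $\xi_t=\Sigma^{-1/2}\varepsilon_t$, we have $\sum_k\pi_k{\rm E}\{F(L)'(\xi_t-\xi_{t-k})\}^2=[F,F]$.

Linear combinations of the regressors correspond to the finite-dimensional space
$$\mathcal K=\Big\{F:\ F(z)'=\sum_{j=1}^pz^jv_j'A(z)^{-1}\Sigma^{1/2},\ v_j\in\mathbb R^d\Big\}.$$
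Its elements vanish at indices $l\le0$. Define the shift $R$ by $(RF)_l=F_{l+1}$ for $l\ge1$ and $(RF)_l=0$ otherwise. Then
$$R\mathcal K\subset\mathcal K. \tag{5}$$
This is immediate for the terms with $j\ge2$. For $j=1$, it follows from $A(z)^{-1}-I=\sum_jz^jA_jA(z)^{-1}$.

The first lemma is the classical stability of Yule–Walker polynomials. We include the short argument.

**Lemma A.1.** *The polynomials $A^\pi$ and $A^{\rm OLS}$ are stable and have positive determinant at $z=1$.*

*Proof.* Let $C$ be either polynomial. Its criterion defines a Hermitian inner product on row-vector polynomials, and stationarity makes multiplication by $z$ an isometry. The rows of $C$ are orthogonal to every $z^jv^*$ with $1\le j\le p$.

Suppose that $v^*C(z_0)=0$ with $v\ne0$. Then $z_0\ne0$, and $v^*C=(1-z/z_0)P$ with $\deg P\le p-1$. The decomposition $P=v^*C+z_0^{-1}zP$ is orthogonal, so
$$\|P\|^2=\|v^*C\|^2+|z_0|^{-2}\|P\|^2 .$$
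Since $v^*C\ne0$, this gives $|z_0|>1$. Finally, $\det C$ equals one at zero and does not vanish on $[0,1]$. ∎

**Lemma A.2 (Sum of Squares).** *For $H\in\mathcal K$, put $Y=\sum_k\pi_kH_k$ and $F=\sum_k\pi_k(R^{k-1}-R^k)H$. Then $F\in\mathcal K$, $F(1)=Y$, and*
$$2[H,F]+|Y|^2=\int(w-m)\,m\,|H|^2+\sum_{l\ge1}|(mH)_l|^2 .$$

*Proof.* The first two claims follow from (5) and from $(R^{k-1}H)(1)-(R^kH)(1)=H_k$.

Let $\delta_k=\pi_k-\pi_{k+1}$, and define $\widehat F_l=\sum_k\delta_k(H_l-H_{l+k})$ for all $l\in\mathbb Z$. Summation by parts shows that $\widehat F_l=F_l$ for $l\ge1$. Also $\widehat F(z)=\sum_k\delta_k(1-z^{-k})H(z)$, and this multiplier has real part $m/2$. Hence
$$2[H,\widehat F]=\int wm|H|^2 .$$

For $l\le0$, put $Y_l=\sum_k\pi_kH_{l+k}$. Then $Y_0=Y$, and only finitely many $Y_l$ are nonzero. Since $H$ vanishes at nonpositive indices,
$$(wH)_l=-Y_l,\qquad \widehat F_l=(mH)_l=-(Y_l-Y_{l-1})\qquad(l\le0).$$
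Telescoping gives
$$2[H,\widehat F-F]=2\sum_{l\le0}Y_l'(Y_l-Y_{l-1})=|Y|^2+\sum_{l\le0}|(mH)_l|^2 .$$
Subtract this from the expression for $2[H,\widehat F]$, and use Parseval's identity $\sum_{l\in\mathbb Z}|(mH)_l|^2=\int m^2|H|^2$. ∎

For FE with $r$ periods, the functions $m$ and $w$ are
$$m_r=\sum_{1\le k<r}|1-z^k|^2,\qquad w_r=\sum_{1\le k<r}(r-k)|1-z^k|^2=\sum_{k=1}^rm_k .$$
We set $w_0=0$.

**Lemma A.3.** *For $1\le r\le T$ and $|z|=1$:*

*(i) $\frac{r+3}{5}m_r\le w_r\le(r-1)m_r$;*

*(ii) $w_r\le\frac rTw_T$;*

*(iii) $m_r\le\frac{2r}{T}m_T$.*

*Proof.* (i) The upper bound holds term by term. For the lower bound, sum $|1-z^k|^2\le2|1-z^j|^2+2|1-z^{k-j}|^2$ over $1\le j<k$ to obtain $(k-1)|1-z^k|^2\le4m_k$. Summing this over $k<r$ gives $(r-1)m_r-w_r\le4(w_r-m_r)$.

(ii) The ratio $w_r/r$ is the average of the first $r$ terms of the nondecreasing sequence $(m_k)$.

(iii) By symmetry, take $z=e^{2i\vartheta}$ with $0<\vartheta\le\pi/2$. Then $m_r=(2r-1)\phi(2r-1)$, where $\phi(k)=1-\sin(k\vartheta)/(k\sin\vartheta)\ge0$. The inequality $\sin\vartheta\ge2\vartheta/\pi$ gives two bounds:

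- $\phi(k)\le3/2$ for all $k$, because $\sin k\vartheta<0$ requires $k\vartheta>\pi$.
- $\phi(k)\ge3/4$ when $k\vartheta>\pi$, because $\sin k\vartheta>0$ then requires $k\vartheta>2\pi$.

Thus $\phi(2r-1)\le2\phi(2T-1)$ if $(2T-1)\vartheta>\pi$. Otherwise $\phi(2r-1)\le\phi(2T-1)$, since $\sin t/t$ decreases on $(0,\pi]$. Finally, $(2r-1)/(2T-1)\le r/T$. ∎

### A.2 Proof of Theorem 3.1

We begin with arbitrary weights. Let
$$G(z)=\Sigma^{-1/2}A^\pi(z)A(z)^{-1}\Sigma^{1/2}.$$
The transpose of its $j$th row is $e_j+f^j(z)$, where $e_j$ is a coordinate vector and $f^j\in\mathcal K$. The normal equations for (1) state that $[e_j+f^j,F]=0$ for all $F\in\mathcal K$.

Fix $x\in\mathbb R^d$ and put $u=\Sigma^{-1/2}A(1)x$. Let $H\in\mathcal K$ be the unique element satisfying
$$[H,F]=u'F(1)\qquad\text{for all }F\in\mathcal K. \tag{6}$$
With $Y$ as in Lemma A.2,
$$u'f^j(1)=[H,f^j]=-[H,e_j]=-e_j'(wH)_0=e_j'Y .$$
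Hence $G(1)u=u+Y$. For the element $F$ of Lemma A.2, equation (6) gives $[H,F]=u'Y$. Since $|G(1)u|^2-|u|^2=2u'Y+|Y|^2$, that lemma yields
$$x'\big\{A^\pi(1)'\Sigma^{-1}A^\pi(1)-A(1)'\Sigma^{-1}A(1)\big\}x=\int(w-m)\,m\,|H|^2+\sum_{l\ge1}|(mH)_l|^2. \tag{7}$$

Next let $F\in\mathcal K$ have stacked coefficients $v=\Gamma^{-1}Jx$. Then $u'F(1)=v'Jx=x'Kx$ and $\sum_l|F_l|^2=v'\Gamma v=x'Kx$. The Cauchy–Schwarz inequality applied to (6) gives
$$\int w^2|H|^2\ \ge\ \sum_{l\ge1}|(wH)_l|^2\ \ge\ x'Kx. \tag{8}$$

Now take the FE weights. If $T=2$, then $m=w$. If $T\ge3$, Lemma A.3(i) gives $m\ge w/(T-1)$ and $w-m\ge w(T-2)/(T+3)$, so $(w-m)m\ge\kappa_Tw^2$. In both cases, (7) and (8) prove (2). Matrix inversion reverses the positive definite order, so $\Psi^{\rm FE}\Sigma(\Psi^{\rm FE})'\prec\Psi\Sigma\Psi'$. Taking determinants and using Lemma A.1 gives $0<\det\Psi^{\rm FE}<\det\Psi$.

For OLS, the regressors have variance $\Gamma+J\Omega J'$. The covariance of $\alpha+\varepsilon_t$ with the regressors is $A(1)\Omega J'$. Therefore
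$$A^{\rm OLS}(1)=A(1)\{I-\Omega J'(\Gamma+J\Omega J')^{-1}J\}=A(1)(I+\Omega K)^{-1},$$
where we used $J'(\Gamma+J\Omega J')^{-1}J=K(I+\Omega K)^{-1}$. This proves (3). Finally, $\det(I+\Omega K)=\det(I+K^{1/2}\Omega K^{1/2})\ge1$, with equality only for $\Omega=0$. ∎

### A.3 Proof of Theorem 3.2

Normalize $\sigma=1$. Write $\tilde a$ for the FE polynomial, and put $g=\tilde a/a=1+f$. Then $f\in\mathcal K$ and $[g,F]=0$ for all $F\in\mathcal K$. Let $\pi_k=(T-k)_+$ and $\tau_k=\sum_{l\ge k}\pi_l$. Define
$$N=\sum_{j=0}^{T-1}g_j\,m_{T-j},\qquad D=\sum_{j=0}^{T-1}g_j\,w_{T-j}.$$
We first compare $N$ and $D$ pointwise on the circle. We then express the bias as a ratio of their integrals against a common nonnegative function.

**Step 1: A bound on the coefficients of $g$.** Orthogonality gives $[f,f]=-[f,1]=\sum_k\pi_kf_k$. Keeping only the terms with $1\le l\le k$ gives
$$[f,f]=\sum_k\pi_k\sum_l(f_l-f_{l-k})^2\ge\sum_{l\ge1}\tau_lf_l^2 .$$
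Set $x_r=r\,g_{T-r}$ for $1\le r<T$. Since $\tau_{T-r}=r(r+1)/2$, these two relations imply $\sum x_r^2\le2\sum x_r$. Equivalently, $\sum(x_r-1)^2\le T-1$. The negative part of a real number satisfies $x^-\le(x-1)^2/4$, so
$$\sum_rx_r^-\le T/4,\qquad\sum_rx_r^2\le4T. \tag{9}$$
In particular,
$$0\le\ell_r\le\frac rTM\ \text{ for all }r<T\quad\Longrightarrow\quad\sum_{r<T}\frac{x_r}{r}\ell_r\ge-\frac M4. \tag{10}$$

**Step 2: Pointwise comparison.** We have $N=m_T+\sum_{r<T}(x_r/r)m_r$ and $D=w_T+\sum_{r<T}(x_r/r)w_r$. Apply (10) and Lemma A.3 with three choices of $\ell_r$:

- With $\ell_r=w_r$ and $M=w_T$, we get $D\ge\frac34w_T$.
- With $\ell_r=w_r-m_r=w_{r-1}$ and $M=w_{T-1}$, we get $D-N\ge\frac34w_{T-1}$.
- With $\ell_r=m_r-w_r/(2T)\in[m_r/2,m_r]$ and $M=2m_T$, we get $N-D/(2T)\ge m_T/2-m_T/2=0$.

For the remaining bound, let $\Lambda=16/T$ and write
$$\Lambda D-N=\Lambda w_T-m_T+\sum_{r<T}\frac{x_r}{r}(\Lambda w_r-m_r).$$
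By (9) and Lemma A.3(ii), the terms with $x_r<0$ total at least $-\Lambda w_T/4$. By Lemma A.3(i) and (iii),
$$m_r-\Lambda w_r\le\frac{2r}{T}\,m_T\,(1-\Lambda r/5)_+ .$$
Comparison with an integral gives $\sum_{r\ge1}(1-\Lambda r/5)_+^2\le5/(3\Lambda)=5T/48$. By (9) and the Cauchy–Schwarz inequality, the terms with $x_r>0$ therefore total at least $-\sqrt{5/3}\,m_T$. Since $w_T\ge Tm_T/5$,
$$\Lambda D-N\ge\Big(\frac{12}5-1-\sqrt{5/3}\Big)m_T\ge0 .$$
Altogether, $D>0$ for $z\ne1$ and
$$\frac{D}{2T}\le N\le\min\Big\{1,\frac{16}{T}\Big\}D .$$
Moreover, $N=D$ if $T=2$, while $N<D$ for $z\ne1$ if $T\ge3$.

**Step 3: A ratio formula.** For a polynomial $P$ of degree at most $p$, write $P^\sharp(z)=z^pP(1/z)$. Define
$$h=\frac{z(\tilde a-\tilde a^\sharp)}{1-z},\qquad H=\frac ha\in\mathcal K,\qquad q=\frac h{\tilde a}.$$
Up to a constant and a factor $z$, the polynomial $h$ is the Christoffel–Darboux kernel at the point $1$ (Szegő, 1975, Section 11.4). We verify the property that we need.

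The form $(P,Q)=[P/a,Q/a]$ is invariant under multiplication of both arguments by $z$, and under the substitution $z\mapsto1/z$. Since $\tilde a$ is orthogonal to $z,\dots,z^p$, both $z\tilde a$ and $z\tilde a^\sharp$ are orthogonal to $z^2,\dots,z^p$. The same holds for their difference $(1-z)h$. Thus $(h,z^j)=(zh,z^j)=(h,z^{j-1})$ for $2\le j\le p$. Hence there is a constant $\gamma$ such that
$$[H,P/a]=\gamma P(1)\qquad\text{for all }P\in\operatorname{span}(z,\dots,z^p).$$

The choice $P=\tilde a-a$ gives
$$\gamma(s-s^{\rm FE})=[H,g-1]=\sum_k\pi_kH_k .$$
The choice $P=z(a-a^\sharp)/(1-z)$ has $P(1)=pa(1)-2a'(1)=b$. From $z^{p+1}h(1/z)=h(z)$, we have $\overline H\,z\,a^\sharp/a=H$ on the circle. Therefore
$$\gamma b=\int w\,\frac{z\overline H-H}{1-z}=2\operatorname{Re}\int\overline H\,\frac{zw}{1-z}=2\sum_k\tau_kH_k .$$
The last equality holds because $zw/(1-z)$ is a Laurent polynomial whose coefficient of $z^k$ is $\tau_k$ for $k\ge1$.

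Let $e=1-\tilde a^\sharp/\tilde a$, which is analytic on a neighborhood of the closed disc by Lemma A.1. Since $|1-e|=1$ on the circle, $2\operatorname{Re}e=|e|^2=|1-z|^2|q|^2$. As $q=ze/(1-z)$, for $k\ge1$ we obtain
$$q_k=\sum_{l=0}^{k-1}e_l=\int(\operatorname{Re}e)\sum_{|l|<k}z^l=\frac12\int|q|^2\big(|1-z^k|^2-|1-z^{k-1}|^2\big).$$
Summation by parts now gives, for $0\le j<T$,
$$\sum_{k\ge1}\pi_{k+j}q_k=\frac12\int|q|^2m_{T-j},\qquad\sum_{k\ge1}\tau_{k+j}q_k=\frac12\int|q|^2w_{T-j}.$$
Because $H=gq$, it follows that $\gamma(s-s^{\rm FE})=\frac12\int|q|^2N$ and $\gamma b=\int|q|^2D$.

Stability gives $|\tilde a^\sharp(0)|<1$, so $q_1\ne0$. Step 2 then gives $\int|q|^2D>0$, and hence
$$s-s^{\rm FE}=\frac b2\cdot\frac{\int|q|^2N}{\int|q|^2D}. \tag{11}$$
All the fixed-$T$ claims follow from (11) and Step 2.

**Step 4: The limit.** As $T\to\infty$, we have $w_T/T^2\to1$ and $m_T/T\to2$ boundedly for $z\ne1$. The normal equations then give $\tilde a\to a$. Thus $g\to1$ in $\ell^1$, and $q$ converges uniformly to a nonzero function. It follows that $N/T\to2$ and $D/T^2\to1$ boundedly for $z\ne1$. Equation (11) gives $T(s-s^{\rm FE})\to b$. ∎

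### A.4 Proof of Corollary 3.1

Let $1+f^0$ be the function $g$ of Appendix A.3 for the model without the covariate. Then $[f,1]=-[f,f^0]$ for $f\in\mathcal K$, and $f^0(1)>0$ by Theorem 3.1. The number $\nu=[f^0,f^0]/[1,1]$ lies in $(0,1)$, because $[1+f^0,1+f^0]=[1,1](1-\nu)>0$.

For a candidate lag polynomial $a(1+f)$ and slope $\tilde\beta$, the FE criterion is
$$\sigma^2[1+f,1+f]+\sigma_x^2\,[\beta(1+f)-\tilde\beta,\ \beta(1+f)-\tilde\beta],$$
where $\sigma_x^2=\operatorname{Var}(x_t)$. The best slope is $\tilde\beta=\beta(1-[f,f^0]/[1,1])$. Up to a constant, the criterion then equals
$$\sigma^2\big([f,f]-2[f,f^0]\big)+\beta^2\sigma_x^2\Big([f,f]-\frac{[f,f^0]^2}{[1,1]}\Big).$$
Any component of $f$ orthogonal to $f^0$ increases this expression. The minimizer is therefore $f=\lambda f^0$, with
$$\lambda=\frac{\sigma^2}{\sigma^2+\beta^2\sigma_x^2(1-\nu)}\in(0,1).$$
Hence $\theta^{\rm FE}/\theta=(1-\lambda\nu)/(1+\lambda f^0(1))\in(0,1)$.

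For OLS, $x_t$ is uncorrelated with the lags and with $\alpha+\varepsilon_t$, so its coefficient is $\beta$. The lag coefficients are those of the autoregression with innovation $\beta x_t+\varepsilon_t$. Equation (3) gives $\theta^{\rm OLS}/\theta\ge1$. ∎

### A.5 Proof of Proposition 5.1

Stability is Lemma A.1. By (4), condition (a) is equivalent to $m\ge0$, which clearly holds for nonincreasing weights.

*(a) ⟹ (b).* Fix $x\ne0$ in (7). Both terms on the right are nonnegative by (4), and $H\ne0$ by (8). If only $\pi_1$ is positive, then $m=w$, and the second term is positive by (8). Otherwise $w-m$ and $m$ are both nonzero trigonometric polynomials, so the first term is positive. Matrix inversion gives (b).

*(b) ⟹ (c).* This follows because $\Psi^\pi$ and $\Psi$ are positive scalars.

*(c) ⟹ (a).* Let $d=1$ and $p=2$. Write $1/a=\sum_k\psi_kz^k$, with $\psi_{-1}=0$. Let $W$ be the Gram matrix of $z/a$ and $z^2/a$ under $[\cdot,\cdot]$, and put $c_j=\sum_k\pi_k\psi_{k-j}$ and $\iota=(1,1)'$. The normal equations are $W(\rho-\rho^\pi)=c$. Since $W$ is positive definite with $W_{11}=W_{22}$,
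$$s-s^\pi=\iota'W^{-1}c=\frac{c_1+c_2}{W_{11}+W_{12}}, \tag{12}$$
and the denominator is positive.

If (a) fails, it fails at some $\omega\in(0,\pi)$. Take $a(z)=(1-re^{i\omega}z)(1-re^{-i\omega}z)$, for which $\psi_k=r^k\sin((k+1)\omega)/\sin\omega$. As $r\uparrow1$,
$$c_1+c_2\ \to\ \sum_k\pi_k\frac{\sin k\omega+\sin((k-1)\omega)}{\sin\omega}=\frac{\sum_k\pi_k\sin((k-\frac12)\omega)}{\sin(\omega/2)}<0 .$$
Thus $s^\pi>s$ for some $r<1$. ∎

### A.6 Proof of Proposition 6.1

Normalize $\sigma=1$, and use $W$ and $c$ from Appendix A.5 with the FE weights. In each construction, the added component is uncorrelated with the errors. It leaves $c$ unchanged and replaces $W$ by $W+vM$, where $M\succeq0$ and the scale $v>0$ is ours to choose. Thus
$$s-s^{\rm FE}=\iota'(W+vM)^{-1}c .$$
The adjugate is linear on $2\times2$ matrices. It therefore suffices to arrange $\iota'\operatorname{adj}(M)c<0$ and then take $v$ large.

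**(i)** Here $v={\rm E}\zeta^2$. For paths on $\{1,\dots,T\}$, write $\langle X,X'\rangle=\sum_{t<t'}(X_t-X_{t'})(X'_t-X'_{t'})$. Then $M$ is the Gram matrix of $(\chi_{t-1})_t$ and $(\chi_{t-2})_t$. With $X_t=\chi_{t-1}$ and $V_t=\Delta\chi_{t-1}$,
$$\iota'\operatorname{adj}(M)c=c_1\langle V,V\rangle-(c_1-c_2)\langle V,X\rangle. \tag{13}$$

Choose $a(z)=(1-\lambda z)^2$, $\chi_0=-\eta/(1-\lambda)^2$ and $\Delta\chi_0=1$, where $\eta>0$. The recursion for $\chi$ reads
$$\Delta\chi_t=\lambda^2\Delta\chi_{t-1}-(1-\lambda)^2\chi_{t-1}.$$
As $\lambda\uparrow1$, we therefore have $\Delta\chi_t\to1+\eta t$ and $\chi_t-\chi_0\to t+\eta t(t+1)/2$. Also, $c_1$ has a finite limit and $c_1-c_2=\sum_{k<T}\psi_{k-1}\to T(T-1)/2$. The limit of (13) is
$$-\eta\,\frac{T(T-1)}2\sum_{t<t'}(t-t')^2+O(\eta^2).$$
Hence (13) is negative if we first take $\eta$ small and then take $\lambda<1$ close to one.

**(ii)** Take $a=1$, so that $c=(T-1,T-2)'$. Let $x_t=\zeta_1\cos\omega t+\zeta_2\sin\omega t$, with independent standard normal $\zeta_1,\zeta_2$ and $\omega\in(0,\pi)$. The within Gram matrix of $(x_t,x_{t-1},x_{t-2})$ has entries $w(e^{i\omega})\cos((j-k)\omega)$. Partialling out $x_t$ gives $v=\beta^2$ and
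$$M_{jk}=w(e^{i\omega})\sin j\omega\,\sin k\omega .$$
Consequently,
$$\iota'\operatorname{adj}(M)c=w(e^{i\omega})\sin^2\omega\,(2\cos\omega-1)\,\{2(T-1)\cos\omega-(T-2)\}.$$
This is negative whenever $(T-2)/(T-1)<2\cos\omega<1$.

The FE limit depends continuously on finitely many autocovariances of $x$. The reversal therefore also occurs when $x$ is a stable second-order autoregression with unit variance and roots close to $e^{\pm i\omega}$. ∎
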